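\documentclass{elsart}
\usepackage{amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\adj}{\mathop{\rm adj}\nolimits}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\gee}{\ge_{\rm e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{frontmatter}
\title{Norm compression inequalities for matrices with any number of block rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the Schatten $p$-norm of a matrix partitioned into $d\times N$ arbitrary blocks, $d\ge3$,
is at most the $p$-norm of the matrix of its block norms, for every real $p\ge4d-8$.
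This threshold has the right order of growth in $d$ and is exact for three block rows.
We also find the exact range of a row-by-row form of the inequality, obtain a Hanner inequality
for $d$ matrices whose threshold is optimal for odd $d$, and extend the multiplicativity theorem for
entrywise positive maps to large non-integer exponents.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction\label{sec:intro}}
Estimates for the norm of a partitioned matrix in terms of the norms of its blocks are used throughout
matrix analysis and quantum information theory. Let $\|X\|_p=(\trace|X|^p)^{1/p}$ be the Schatten
$p$-norm. The \textit{norm compression} of a $d\times N$ block matrix $T=[T_{ik}]$ is the scalar matrix
$\cC_p(T)=[\,\|T_{ik}\|_p\,]$, and the basic question is for which $p$
\be
\|T\|_p\le\|\cC_p(T)\|_p. \label{eq:nci}
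\ee
Equality holds when the blocks are non-negative scalars. Thus (\ref{eq:nci}), whenever it is true, is the
best upper bound that the block norms can give. For even integers $p$ it follows on expanding the trace
and applying H\"older's inequality. Other exponents are much harder.

Most of what is known concerns two block rows. King \cite{king} proved (\ref{eq:nci}) for positive semidefinite
$2\times2$ block matrices and $p\ge2$. Audenaert \cite{a12} derived complementary bounds for such matrices from
integral representations of the power function, and the conjecture made in that paper has since been
settled \cite{zhang,lizhou}. In \cite{a08} he proved (\ref{eq:nci}) for all $2\times N$ block matrices when $p\ge4$,
and conjectured it for $p\ge2$. Two special cases of this conjecture are Hanner's inequality for matrices,
proved by Hein\"avaara \cite{heinavaara}, and the case of triangular $2\times2$ block matrices, proved by
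Fang \cite{fang1}.

For more block rows the known results are largely negative. A $3\times3$ counterexample to the analogous conjecture
appears in \cite{a08}. Peller showed that for every $p$ that is not an even integer, the scalar
inequalities $|T_{ik}|\le B_{ik}$ fail to imply $\|T\|_p\le\|B\|_p$ (see \cite{simon}).
Finite counterexamples were studied in \cite{simon,dlq,weissenhofer}; they exist among $d\times d$ matrices for all
non-even $p<2d-2$. On the positive side, Weissenhofer \cite{weissenhofer} proved this implication for
large $p$ when the entries of $T$ are non-negative. For general blocks there are results at integer
exponents \cite{knr,dong}, and a bound of Fang \cite{fang2} that uses only the trace and the Frobenius norm of
$\cC_p(T)$. To our knowledge, (\ref{eq:nci}) has not been established for any $d,N\ge3$ at any finite
$p$ other than an even integer.

In Section \ref{sec:main} we prove that (\ref{eq:nci}) holds for all $d\ge3$, all $N$ and all block sizes, as soon as
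$$
p\ge 4d-8.
$$
Hence the counterexamples disappear beyond a critical exponent that grows linearly with the number of block rows.
For three block rows and $N\ge3$ this answers the question completely: (\ref{eq:nci}) holds if and only if
$p=2$ or $p\ge4$. We also prove that for $p\ge4d-4$ the inequality holds for the contribution of each
block row separately.

The proof rests on a variational formula for fractional powers. We solve the variational problem for the compressed
matrix and use the solution to build a trial matrix for $T$. This works when the solution has a certain
entrywise positivity property, which we obtain in Section \ref{sec:prelim} from a theorem of Micchelli and Willoughby.

In Section \ref{sec:range} we show that the threshold $4d-4$ of the row-by-row inequality is exact for every $d\ge2$.
We do not determine the exact threshold of (\ref{eq:nci}) itself for $d\ge4$. It lies between $2d-2$ and $4d-8$,
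and we show that it equals $2d-2$ for block circulants of odd order.
As an application we extend, in Section \ref{sec:mult}, a multiplicativity theorem of King, Nathanson and
Ruskai \cite{knr} to non-integer exponents.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Power functions and doubly non-negative matrices\label{sec:prelim}}
All matrices are finite, and blocks may be rectangular. We write $X\ge0$ if $X$ is positive semidefinite,
and $X\gee0$ if the matrix or vector $X$ has non-negative entries. A matrix with both properties is
\textit{doubly non-negative}. A positive semidefinite block matrix $H$ is always partitioned with square
diagonal blocks, and $H^0=\id$. The standard basis vectors are denoted by $e_j$.

\subsection{Domination}
\begin{definition}
Let $1\le p\le\infty$. A block matrix $T=[T_{ik}]$ is \textit{$p$-dominated} by a scalar matrix $B$ if
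$\|T_{ik}\|_p\le B_{ik}$ for all $i,k$.
\end{definition}

\begin{lemma}\label{lem:product}
If $X$ is $r$-dominated by $B$, $Y$ is $s$-dominated by $C$, and $1/p=1/r+1/s\le1$, then the block
product $XY$ is $p$-dominated by $BC$.
\end{lemma}
\textit{Proof.}
Apply the triangle inequality and H\"older's inequality \cite{bhatia} to $\sum_l X_{il}Y_{lk}$.
\qed

We will use two consequences, for $q\ge1$. If $T$ is $2q$-dominated by $B$, then $TT^*$ and $T^*T$ are
$q$-dominated by the doubly non-negative matrices $BB^T$ and $B^TB$. If $H$ is $q$-dominated by $A$, then $H^m$ is
$(q/m)$-dominated by $A^m$ for all integers $0\le m\le q$, where $q/0=\infty$.

\subsection{A variational formula}
For $0<\theta<1$ put $c_\theta=\sin(\pi\theta)/\pi$. We start from the standard representation
\be
x^\theta=c_\theta\int_0^\infty\frac{xt}{x+t}\,t^{\theta-2}\,dt,\qquad x\ge0. \label{eq:power}
\ee
Its kernel is a parallel sum, which has a classical minimum characterisation \cite{at}.
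The following lemma combines the two; the same device is familiar from real interpolation of Hilbert spaces.

\begin{lemma}\label{lem:var}
Let $H\ge0$, let $n\ge0$ be an integer, and let $U$ be a matrix with as many rows as $H$.
For every measurable family $W=W(t)$ of matrices of the same size as $U$,
\beas
\trace U^*H^{n+\theta}U &\le& c_\theta\int_0^\infty \trace\left(W^*H^{n+1}W\right) t^{\theta-2}\,dt\\
&&+\;c_\theta\int_0^\infty \trace\left((U-W)^*H^n(U-W)\right) t^{\theta-1}\,dt.
\eeas
Equality holds for $W=W_0:=t(H+t)^{-1}U$.
\end{lemma}
\textit{Proof.}
Completing the square gives
\beas
\lefteqn{W^*H^{n+1}W+t(U-W)^*H^n(U-W)}\\
&=&U^*\,tH^{n+1}(H+t)^{-1}U+(W-W_0)^*H^n(H+t)(W-W_0).
\eeas
The last term is positive semidefinite. Take traces and integrate, using (\ref{eq:power}).
\qed

\subsection{The Micchelli--Willoughby theorem}
Let $A$ be a real symmetric $d\times d$ matrix with eigenvalues $\lambda_1\le\cdots\le\lambda_d$, and put
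$P_0=\id$ and $P_k=(A-\lambda_1)\cdots(A-\lambda_k)$. For smooth $f$, Newton's interpolation formula reads
\be
f(A)=\sum_{k=0}^{d-1}f[\lambda_1,\ldots,\lambda_{k+1}]\,P_k. \label{eq:newton}
\ee
The divided difference $f[\lambda_1,\ldots,\lambda_{k+1}]$ is non-negative if $f^{(k)}\ge0$ on
$[\lambda_1,\lambda_d]$. The next result is from \cite{mw}. We include a short proof for convenience.

\begin{theorem}[Micchelli--Willoughby]\label{th:mw}
If $A$ is symmetric and $A\gee0$, then $P_k\gee0$ for $0\le k\le d-1$.
\end{theorem}
\textit{Proof.}
Let $\kappa_l=\lambda_{d+1-l}$ and $\pi_r(z)=(z-\kappa_1)\cdots(z-\kappa_r)$, with $\pi_0=1$.
Taking $f(x)=1/(z-x)$ in (\ref{eq:newton}) gives $\adj(z-A)=\sum_k\pi_{d-1-k}(z)P_k$.
So we must show that each entry of $\adj(z-A)$ is a non-negative combination of the $\pi_r$.

Expansion of the cofactor gives
$$
\adj(z-A)_{ij}=\sum_\gamma w(\gamma)\det(z-A_\gamma).
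$$
Here $\gamma$ runs over the paths from $i$ to $j$ without repeated indices, $w(\gamma)\ge0$ is the product of the
entries of $A$ along $\gamma$, and $A_\gamma$ is the principal submatrix on the indices not in $\gamma$.
By interlacing, the eigenvalues $\alpha_1\ge\alpha_2\ge\cdots$ of $A_\gamma$ satisfy $\alpha_l\le\kappa_l$.
For $r<l$ we have
$$
(z-\alpha_l)\pi_r=\pi_{r+1}+(\kappa_{r+1}-\alpha_l)\pi_r,\qquad \kappa_{r+1}\ge\kappa_l\ge\alpha_l.
$$
By induction on $l$, the product $(z-\alpha_1)\cdots(z-\alpha_l)$ is therefore a non-negative combination of
$\pi_0,\ldots,\pi_l$.
\qed

\subsection{Admissible vectors}
\begin{definition}
Let $A$ be doubly non-negative. A vector $v$ in the range of $A$ is \textit{admissible} for $A$ if
$A(A+t)^{-2}v\gee0$ for all $t>0$.
\end{definition}

The vector $A(A+t)^{-2}v$ is the derivative of $\varphi(t)=t(A+t)^{-1}v$, which is the minimiser in
Lemma \ref{lem:var} for the pair $A$, $v$. Since $v$ lies in the range of $A$, we have $\varphi(0^+)=0$, while
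$\varphi(\infty)=v$. An admissible vector therefore defines positive measures $\mu_i(ds)=\varphi_i'(s)\,ds$ on
$(0,\infty)$, with
\be
\varphi_i(t)=\int_{s<t}\mu_i(ds),\qquad v_i-\varphi_i(t)=\int_{s\ge t}\mu_i(ds). \label{eq:mu}
\ee

\begin{lemma}\label{lem:closure}
If $v$ is admissible for $A$, so is $Av$. If moreover $A=BB^T$ with $B\gee0$, then $B^Tv$ is admissible for $B^TB$.
\end{lemma}
\textit{Proof.}
The first claim follows from $A\gee0$. For the second, $B^T$ and $B^TB$ have the same range, and
$B^TB(B^TB+t)^{-2}B^Tv=B^TA(A+t)^{-2}v$.
\qed

\begin{proposition}\label{prop:adm}
Let $A$ be a doubly non-negative $d\times d$ matrix and let $b\ge1$ be an integer.

(i) If $b\ge d-1$, then $A^be_j$ is admissible for every $j$.

(ii) If $b=d-2$, then $A^be_j$ is admissible for at least one $j$.
\end{proposition}
\textit{Proof.}
Put $h_b(x)=x^{b+1}/(x+t)^2$. Since $b\ge1$, the vector $A^be_j$ is admissible exactly when $h_b(A)e_j\gee0$ for
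all $t>0$. The function $x^{b+1}/(x+t)$ is the sum of a monic polynomial of degree $b$ and $(-t)^{b+1}/(x+t)$,
so its $b$-th derivative is $b!\,(1-t^{b+1}/(x+t)^{b+1})$. Applying $-\partial/\partial t$ we get
$$
h_b^{(b)}(x)=(b+1)!\,\frac{t^bx}{(x+t)^{b+2}}\ge0,\qquad x\ge0.
$$
The lower derivatives of $h_b$ vanish at $0$. Hence $h_b^{(k)}\ge0$ on $[0,\infty)$ for $0\le k\le b$, and
(i) follows from (\ref{eq:newton}) and Theorem \ref{th:mw}.

In (ii) we have $d\ge3$. We may assume that $A$ is positive definite with positive entries. Indeed, a general $A$
is a limit of such matrices, the index $j$ is constant along a subsequence, and the condition $h_b(A)e_j\gee0$
passes to the limit.

Since $h_{b+1}(x)=xh_b(x)$, the Leibniz rule for divided differences gives
$$
h_{b+1}[\lambda_1,\ldots,\lambda_d]=\lambda_d\,h_b[\lambda_1,\ldots,\lambda_d]+h_b[\lambda_1,\ldots,\lambda_{d-1}].
$$
With $M=\lambda_dP_{d-2}-P_{d-1}$, formula (\ref{eq:newton}) becomes
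\beas
h_b(A)&=&\sum_{k=0}^{d-3}h_b[\lambda_1,\ldots,\lambda_{k+1}]\,P_k\\
&&+\;\lambda_d^{-1}\left(h_b[\lambda_1,\ldots,\lambda_{d-1}]\,M+h_{b+1}[\lambda_1,\ldots,\lambda_d]\,P_{d-1}\right).
\eeas
All the divided differences here are non-negative, and $M$ does not depend on $t$.
It is thus enough to find a non-negative column of $M$.

For $d=3$, comparison of eigenvalues shows that $M=\lambda_2\lambda_3\id-\adj A$. The diagonal of $M$ is
non-negative because $M\ge0$. Suppose that two of the entries $M_{12},M_{13},M_{23}$ are negative, say the first two.
Then $A_{12}A_{33}<A_{13}A_{23}$ and $A_{13}A_{22}<A_{12}A_{23}$. Multiplying gives $A_{22}A_{33}<A_{23}^2$,
which contradicts $A\ge0$. So at most one of the three entries is negative, and some column of $M$ is non-negative.

Now let $d\ge4$. Let $\xi$ and $\eta$ be real orthonormal eigenvectors for $\lambda_d$ and $\lambda_{d-1}$.
By Perron's theorem, $\lambda_d$ is simple and we can take all $\xi_i>0$.
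With $g(x)=(x-\lambda_1)\cdots(x-\lambda_{d-2})$,
\beas
P_{d-2}&=&g(\lambda_d)\,\xi\xi^T+g(\lambda_{d-1})\,\eta\eta^T,\\
M&=&\lambda_{d-1}g(\lambda_d)\,\xi\xi^T+\lambda_dg(\lambda_{d-1})\,\eta\eta^T.
\eeas
If $g(\lambda_{d-1})=0$, then $M\gee0$. Otherwise put
$$
\rho=\lambda_d/\lambda_{d-1},\qquad R=g(\lambda_d)/g(\lambda_{d-1}),\qquad r_i=\eta_i/\xi_i.
$$
Each factor $(\lambda_d-\lambda_l)/(\lambda_{d-1}-\lambda_l)$ of $R$ is at least $\rho\ge1$, so $R\ge\rho^2$.
Theorem \ref{th:mw} says that $-r_ir_k\le R$ for all $i,k$. We need an index $j$ such that
$-r_ir_j\le R/\rho$ for all $i$.

If some $r_j=0$ we are done. Otherwise, note that
$$
\sum_i\xi_i^2=1,\qquad\sum_i\xi_i^2r_i=0,\qquad\sum_i\xi_i^2r_i^2=1,
$$
so the $r_i$ take both signs. Let $a$ and $L$ be the least and greatest of the positive $r_i$, and let $a'$ and
$L'$ be the least and greatest of the moduli of the negative ones. Then $LL'\le R$, and
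$$
0\le\sum_i\xi_i^2(r_i-a)(r_i+a')=1-aa'.
$$
Hence $(aL')(a'L)\le R$, and one of the two factors is at most $\sqrt R\le R/\rho$.
If it is the first, choose $j$ with $r_j=a$. If it is the second, choose $j$ with $r_j=-a'$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results\label{sec:main}}
We first write $v^TA^{n+\theta}v$, for admissible $v$, as an integral of non-negative terms. We then bound the
corresponding trace for a block matrix term by term, and finally deduce the norm compression inequalities.

\subsection{Scalar inequalities}
Fix $0<\theta<1$. For $x,y>0$ define
\beas
F(x,y)&=&\int_{\max(x,y)}^\infty t^{\theta-2}\,dt=\frac{\max(x,y)^{\theta-1}}{1-\theta},\\
G(x,y)&=&\int_0^{\min(x,y)} t^{\theta-1}\,dt=\frac{\min(x,y)^\theta}{\theta}.
\eeas

\begin{lemma}\label{lem:scalar}
Let $v$ be admissible for $A$, with measures $\mu_i$ as in (\ref{eq:mu}). For every integer $n\ge0$,
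$$
v^TA^{n+\theta}v=c_\theta\sum_{i,k}\int\!\!\!\int
\Big((A^{n+1})_{ik}F(s,s')+(A^n)_{ik}G(s,s')\Big)\mu_i(ds)\mu_k(ds').
$$
\end{lemma}
\textit{Proof.}
Insert (\ref{eq:mu}) into the equality case of Lemma \ref{lem:var} and integrate over $t$ first.
This is allowed because all terms are non-negative.
\qed

\begin{lemma}\label{lem:kernel}
Let $x,y>0$. For $s\ge s'>0$,
$$
F(sx,s'y)\le F(s,s')\,x^{\theta-1},\qquad G(sx,s'y)\le G(s,s')\,y^\theta.
$$
For $0<s<s'$ the same holds with $x$ and $y$ interchanged on the right-hand sides.
\end{lemma}
\textit{Proof.}
For $s\ge s'$ use $\max(sx,s'y)\ge sx$ and $\min(sx,s'y)\le s'y$. The other case is symmetric.
\qed

\subsection{A matrix trace inequality}
Lemma \ref{lem:kernel} bounds two kernels by monomials. To exploit such bounds we need a version of H\"older's
inequality with the absolute values inside the sum.

\begin{lemma}\label{lem:holder}
Let $q\ge2$ and $0\le m\le q/2$, and let $\alpha,\alpha'\ge0$ with $\alpha+\alpha'=q-m$.
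Let $X$ and $V$ be matrices of equal size, with $\|V\|_\infty\le1$.
If $x_a,y_c\ge0$ satisfy $\sum_ax_a^q\le1$ and $\sum_cy_c^q\le1$, then
$$
\sum_{a,c}x_a^\alpha\, y_c^{\alpha'}\,|X_{ac}|\,|V_{ac}|\le\|X\|_{q/m}.
$$
\end{lemma}
\textit{Proof.}
By the weighted arithmetic-geometric mean inequality and symmetry, it suffices to treat $\alpha=q-m$, $\alpha'=0$.
The rows of $V$ have length at most 1, so $\sum_c|X_{ac}||V_{ac}|\le(XX^*)_{aa}^{1/2}$.
This settles the case $m=0$. For $m>0$, H\"older's inequality gives
$$
\sum_ax_a^{q-m}(XX^*)_{aa}^{1/2}\le\Big(\sum_a(XX^*)_{aa}^{q/(2m)}\Big)^{m/q}\le\|X\|_{q/m}.
$$
The last step holds because $q/(2m)\ge1$ and the diagonal of $XX^*$ is majorised by its eigenvalues.
\qed

The following trace inequality is the central step.

\begin{theorem}\label{th:trace}
Let $n\in\{0,1\}$, $0<\theta<1$ and $\beta\ge1$, and suppose that $q:=2\beta+n+\theta\ge2n+2$.
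Let $H\ge0$ be a block matrix that is $q$-dominated by a doubly non-negative matrix $A$.
Let $v$ be admissible for $A$, and let $U$ be a block column with $\|U_i\|_{q/\beta}\le v_i$ for all $i$. Then
$$
\trace U^*H^{n+\theta}U\le v^TA^{n+\theta}v.
$$
\end{theorem}
\textit{Proof.}
By polar decomposition we can write $U_i=v_i\,\sigma_i^\beta V_i$, where $\sigma_i\ge0$, $\trace\sigma_i^q\le1$
and $\|V_i\|_\infty\le1$. If $v_i=0$ we take $\sigma_i=0$.
Let $\mathbf{1}(s\sigma_i<t)$ be the spectral projector of $\sigma_i$ for the eigenvalues $x$ with $sx<t$.
We apply Lemma \ref{lem:var} to the block column $W$ given by
$$
W_i(t)=\int\mathbf{1}(s\sigma_i<t)\,\sigma_i^\beta V_i\;\mu_i(ds).
$$
Since $\mu_i$ has total mass $v_i$,
$$
U_i-W_i(t)=\int\mathbf{1}(s\sigma_i\ge t)\,\sigma_i^\beta V_i\;\mu_i(ds).
$$

Fix $i$ and $k$. Put $X=(H^{n+1})_{ik}$, $Y=(H^n)_{ik}$ and $V=V_iV_k^*$. Write these matrices in
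eigenbases of $\sigma_i$ and $\sigma_k$, whose eigenvalues we call $x_a$ and $y_c$.
Integrating over $t$ first, we find
\beas
\lefteqn{\int_0^\infty\trace(W_i^*XW_k)\,t^{\theta-2}\,dt}\\
&=&\int\!\!\!\int\sum_{a,c}(x_ay_c)^\beta F(sx_a,s'y_c)\,X_{ac}\overline{V_{ac}}\;\mu_i(ds)\mu_k(ds'),\\
\lefteqn{\int_0^\infty\trace\left((U_i-W_i)^*Y(U_k-W_k)\right)t^{\theta-1}\,dt}\\
&=&\int\!\!\!\int\sum_{a,c}(x_ay_c)^\beta G(sx_a,s'y_c)\,Y_{ac}\overline{V_{ac}}\;\mu_i(ds)\mu_k(ds'),
\eeas
where the sums run over the non-zero eigenvalues.

Fix $s$ and $s'$. By Lemma \ref{lem:kernel}, $(xy)^\beta F(sx,s'y)$ is at most $F(s,s')$ times a fixed monomial
in $x,y$. This monomial has non-negative exponents and degree $2\beta+\theta-1=q-(n+1)$.
Lemma \ref{lem:holder} with $m=n+1$, followed by Lemma \ref{lem:product}, gives
\beas
\sum_{a,c}(x_ay_c)^\beta F(sx_a,s'y_c)\,|X_{ac}||V_{ac}|&\le&F(s,s')\,\|X\|_{q/(n+1)}\\
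&\le&F(s,s')\,(A^{n+1})_{ik}.
\eeas
For $G$ the monomial has degree $2\beta+\theta=q-n$, and the same argument with $m=n$ gives
$$
\sum_{a,c}(x_ay_c)^\beta G(sx_a,s'y_c)\,|Y_{ac}||V_{ac}|\le G(s,s')\,(A^n)_{ik}.
$$
Integrate these two bounds against $c_\theta\,\mu_i(ds)\mu_k(ds')$ and sum over $i$ and $k$.
By Lemma \ref{lem:scalar} the total is $v^TA^{n+\theta}v$. This is finite and the bounds were on absolute values,
which also justifies the change in the order of integration.
\qed

\subsection{Norm compression}
We treat general and positive semidefinite block matrices together, by considering pairs $H$, $A$ of either of the
following types.
\begin{itemize}
\item[(G)] $H=TT^*$ and $A=BB^T$, where $T$ is $2q$-dominated by $B$.
\item[(P)] $H\ge0$ is $q$-dominated by the doubly non-negative matrix $A$, and $q\ge4$.
\end{itemize}
In both cases $H$ is $q$-dominated by $A$.

\begin{lemma}\label{lem:row}
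Let $H$, $A$ be of type (G) or (P). If $A^be_j$ is admissible for an integer $b$ with $1\le b\le q/2$, then
\be
\trace(H^q)_{jj}\le(A^q)_{jj}. \label{eq:row}
\ee
\end{lemma}
\textit{Proof.}
For integer $q$ this follows from Lemma \ref{lem:product} alone, because $H^q$ is 1-dominated by $A^q$.
Otherwise, by Lemma \ref{lem:closure} we may increase $b$ until $q=2b+\theta$ or $q=2b+1+\theta$, with $0<\theta<1$.
Let $U$ be the $j$-th block column of $H^b$. It is $(q/b)$-dominated by $v=A^be_j$, and (\ref{eq:row}) reads
$$
\trace U^*H^{q-2b}U\le v^TA^{q-2b}v.
$$
If $q=2b+\theta$, this is Theorem \ref{th:trace} with $\beta=b$ and $n=0$.
If $q=2b+1+\theta$ and the pair is of type (P), it is Theorem \ref{th:trace} with $\beta=b$ and $n=1$.

If $q=2b+1+\theta$ and the pair is of type (G), put $\beta=b+1/2$. The block column $T^*U$ is
$(q/\beta)$-dominated by $B^Tv$, which is admissible for $B^TB$ by Lemma \ref{lem:closure}.
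Theorem \ref{th:trace} with $n=0$, applied to $T^*T$ and $B^TB$, yields
$$
\trace U^*T(T^*T)^\theta T^*U\le v^TB(B^TB)^\theta B^Tv.
$$
This is the claim, since $T(T^*T)^\theta T^*=H^{1+\theta}$ and $B(B^TB)^\theta B^T=A^{1+\theta}$.
\qed

With Proposition \ref{prop:adm}(i) this immediately gives an inequality for each block row.

\begin{theorem}\label{th:rows}
Let $d\ge2$, and let the $d\times N$ block matrix $T$ be $p$-dominated by $B$.
If $p\ge4d-4$, or if $p$ is an even integer, then
\be
\trace\left((TT^*)^{p/2}\right)_{jj}\le\left((BB^T)^{p/2}\right)_{jj},\qquad j=1,\ldots,d. \label{eq:rows}
\ee
\end{theorem}

Summing over $j$ proves (\ref{eq:nci}) for $p\ge4d-4$. We can do better, because the inequality for the full trace
needs only one good row at a time. This leads to our main result.

\begin{theorem}\label{th:main}
Let $d\ge3$.

(i) If the $d\times N$ block matrix $T$ is $p$-dominated by $B$ and $p\ge4d-8$, then $\|T\|_p\le\|B\|_p$.
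In particular, $\|T\|_p\le\|\cC_p(T)\|_p$.

(ii) If the $d\times d$ block matrix $H\ge0$ is $q$-dominated by a doubly non-negative matrix $A$ and
$q\ge\max(4,2d-4)$, then $\|H\|_q\le\|A\|_q$.
\end{theorem}
\textit{Proof.}
In (i) put $q=p/2$, $H=TT^*$ and $A=BB^T$. In both parts we then have a pair of type (G) or (P) with
$q\ge2(d-2)$, and we must show that $\trace H^q\le\trace A^q$.

For $z\in[0,1]^d$ let $H_z=[z_iz_kH_{ik}]$ and $A_z=[z_iz_kA_{ik}]$. This pair has the same type as $H$, $A$.
The function
$$
\Delta(z)=\trace A_z^q-\trace H_z^q
$$
is continuously differentiable, since $X\mapsto\trace|X|^q$ is so on the Hermitian matrices, with gradient
$qX^{q-1}$ at $X\ge0$. Moreover,
\be
z_j\frac{\partial\Delta}{\partial z_j}=2q\left((A_z^q)_{jj}-\trace(H_z^q)_{jj}\right). \label{eq:grad}
\ee

For every $z\ne0$ there is an index $j$ such that $z_j>0$ and $A_z^{d-2}e_j$ is admissible for $A_z$.
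If all $z_i$ are positive, this is Proposition \ref{prop:adm}(ii). Otherwise $A_z$ is the direct sum of a zero matrix
and a doubly non-negative matrix of order at most $d-1$, indexed by the support of $z$, and
Proposition \ref{prop:adm}(i) allows any $j$ in that support.
By Lemma \ref{lem:row} and (\ref{eq:grad}), $\partial\Delta/\partial z_j\ge0$ for this $j$.

Let $\varepsilon>0$. We have just seen that $\Delta(z)+\varepsilon\sum_iz_i$ can be strictly decreased at every
$z\ne0$ by lowering a suitable positive coordinate. Its minimum over the cube is therefore attained at $z=0$, where it
vanishes. Thus $\Delta(1,\ldots,1)\ge-\varepsilon d$, and we let $\varepsilon$ tend to 0.
\qed

By taking adjoints, the roles of $d$ and $N$ in part (i) may be exchanged.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The range of exponents\label{sec:range}}
We now examine how far these thresholds could be lowered. Part (i) of the next proposition is a form of the known
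counterexamples to the majorant property \cite{simon,dlq,weissenhofer}. Like those, both parts exploit the
first negative coefficient of a binomial series.

\begin{proposition}\label{prop:fail}
Let $d\ge2$, and suppose that $p\ge1$ is not an even integer.

(i) If $p<2d-2$, then (\ref{eq:nci}) fails for some $d\times d$ matrix with scalar blocks.

(ii) If $p<4d-4$, then (\ref{eq:rows}) fails for some $d\times d$ block matrix $T$, with $B=\cC_p(T)$.
\end{proposition}
\textit{Proof.}
Put $q=p/2$ and $m=\lfloor q\rfloor+2$, so that ${q\choose m}<0$. Let $\varepsilon>0$ be small.

(i) Here $m\le d$, and after padding with zeros it suffices to give an example of order $m$.
Let $S$ be the cyclic shift of order $m$ and let $|\zeta|=1$. The matrix $\id+\varepsilon\zeta S$ is normal, with
eigenvalues $1+\varepsilon\zeta e^{2\pi ik/m}$. Expanding $|1+w|^p=(1+w)^q(1+\bar w)^q$ gives
$$
\|\id+\varepsilon\zeta S\|_p^p
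=m\sum_{a\equiv c\ ({\rm mod}\ m)}{q\choose a}{q\choose c}\varepsilon^{a+c}\zeta^{a-c}.
$$
For $T=\id+\varepsilon e^{i\pi/m}S$ we have $\cC_p(T)=\id+\varepsilon S$, and hence
$$
\|T\|_p^p-\|\cC_p(T)\|_p^p=-4m{q\choose m}\varepsilon^m+O(\varepsilon^{m+1})>0.
$$

(ii) Here $2\le m\le2d-1$. Let $B$ be the $d\times d$ matrix with $1$ on the diagonal, $\varepsilon$ on the
subdiagonal and zeros elsewhere. We obtain a matrix $C$ by lowering one entry of $B$.
If $m=2k$, we replace the entry $(k+1,k)$ by $0$. If $m=2k-1$, we replace the entry $(k,k)$ by $1-\varepsilon$.

Write $BB^T=\id+E$ and $CC^T=\id+E'$. The matrices $E$ and $E'$ are tridiagonal with entries $O(\varepsilon)$,
and $E_{i,i+1}=\varepsilon$. With $D=e_ke_{k+1}^T+e_{k+1}e_k^T$ (and $D=0$ if $k=d$),
$$
E-E'=\left\{\begin{array}{ll}
\varepsilon D+\varepsilon^2e_{k+1}e_{k+1}^T,&\quad m=2k,\\
(2\varepsilon-\varepsilon^2)e_ke_k^T+\varepsilon^2D,&\quad m=2k-1.
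\end{array}\right.
$$
In the series $((\id+E)^q)_{11}=\sum_l{q\choose l}(E^l)_{11}$, the entry $(E^l)_{11}$ is a sum over closed walks of
length $l$ starting at 1. A walk using an entry in which $E$ and $E'$ differ has length at least $m$, and exactly one
such walk has length $m$. Therefore
$$
((BB^T)^q)_{11}-((CC^T)^q)_{11}=\kappa{q\choose m}\varepsilon^m+O(\varepsilon^{m+1})<0,
$$
where $\kappa=1$ for even $m$ and $\kappa=2$ for odd $m$.

Finally, suppose the entry was lowered from $x$ to $y$. Let $T$ be obtained from $C$ by replacing this entry with
the block $y\oplus(x^p-y^p)^{1/p}$, and padding the other blocks in its row and column with zeros.
Then $\cC_p(T)=B$. The entry is not in the first row, so $((TT^*)^q)_{11}=((CC^T)^q)_{11}$.
\qed

Together with Theorems \ref{th:rows} and \ref{th:main}, this gives two complete classifications.

\begin{corollary}
Let $p\ge1$.

(i) For $N\ge3$, inequality (\ref{eq:nci}) holds for all $3\times N$ block matrices if and only if $p=2$ or $p\ge4$.

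(ii) For $N\ge d\ge2$, inequality (\ref{eq:rows}) with $B=\cC_p(T)$ holds for all $d\times N$ block matrices if and
only if $p$ is an even integer or $p\ge4d-4$.
\end{corollary}

For scalar blocks we obtain the size of the smallest counterexample to the majorant property, up to a factor of 2.

\begin{corollary}
Suppose that $p>4$ is not an even integer. Let $d(p)$ be the least order of square matrices $T$ and $B$ with
$|T_{ik}|\le B_{ik}$ for all $i,k$ and $\|T\|_p>\|B\|_p$. Then
$$
p/4+2<d(p)\le\lfloor p/2\rfloor+2.
$$
\end{corollary}

For $d\ge4$ our results leave (\ref{eq:nci}) undecided at the non-even exponents in the interval $2d-2<p<4d-8$.
We expect that Proposition \ref{prop:fail}(i) is the only obstruction. For $d=2$ this is the case $p\ge2$ of the
conjecture in \cite{a08}.

\begin{conjecture}
Inequality (\ref{eq:nci}) holds for all $d\times N$ block matrices, $d\ge2$, when $p\ge2d-2$.
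\end{conjecture}

Besides the case $d=3$, we can confirm this when the compression is a circulant of odd order.

\begin{proposition}\label{prop:circ}
Let $d\ge2$, and let the $d\times d$ block matrix $T$ be $p$-dominated by a circulant $B$.
If $p\ge4\lfloor d/2\rfloor$, then $\|T\|_p\le\|B\|_p$.
\end{proposition}
\textit{Proof.}
Put $b=\lfloor d/2\rfloor$ and take indices modulo $d$. The symmetric circulant $A=BB^T$ commutes with the reflection
$e_k\mapsto e_{-k}$. The fixed space of this reflection has an orthonormal basis consisting of the normalised vectors
$e_k+e_{-k}$, $0\le k\le b$. Let $J\gee0$ be the matrix with these columns.
Then $A'=J^TAJ$ is doubly non-negative of order $b+1$, and $AJ=JA'$.
By Proposition \ref{prop:adm}(i),
$$
A^{b+1}(A+t)^{-2}e_0=J\,A'^{\,b+1}(A'+t)^{-2}e_0\gee0.
$$
So $A^be_0$ is admissible, and by cyclic symmetry so is every $A^be_j$.
Now apply Lemma \ref{lem:row} with $q=p/2$ and sum over $j$.
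\qed

\begin{corollary}
Let $d\ge2$, $\omega=e^{2\pi i/d}$ and $p\ge4\lfloor d/2\rfloor$. For all matrices $X_0,\ldots,X_{d-1}$ of equal size,
\be
\sum_{k=0}^{d-1}\Big\|\sum_{j=0}^{d-1}\omega^{jk}X_j\Big\|_p^p
\le\sum_{k=0}^{d-1}\Big|\sum_{j=0}^{d-1}\omega^{jk}\|X_j\|_p\Big|^p. \label{eq:hanner}
\ee
For odd $d$ the threshold equals $2d-2$ and is optimal, as (\ref{eq:hanner}) fails for $2d-4<p<2d-2$.
\end{corollary}
\textit{Proof.}
Apply Proposition \ref{prop:circ} to the block circulant with first row $X_0,\ldots,X_{d-1}$, and diagonalise
it and its compression by the discrete Fourier transform. For $2d-4<p<2d-2$, the example in
Proposition \ref{prop:fail}(i) is a circulant of order $m=d$.
\qed

For $d=2$, (\ref{eq:hanner}) is Hanner's inequality for matrices in the range $p\ge4$ obtained by Ball, Carlen and
Lieb \cite{bcl}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
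\section{Multiplicativity for entrywise positive maps\label{sec:mult}}
The maximal output $q$-norm of a completely positive map $\Phi$ between matrix algebras is
$$
\nu_q(\Phi)=\max\{\|\Phi(\rho)\|_q:\ \rho\ge0,\ \trace\rho=1\}.
$$
The map is \textit{entrywise positive} if $\Phi(e_ke_l^T)\gee0$ for all $k,l$.
King, Nathanson and Ruskai \cite{knr} showed that $\nu_q$ is multiplicative for integer $q$ when one of the two factors
is entrywise positive. Their estimate of the output blocks can now be combined with Theorem \ref{th:main}.

\begin{theorem}
Let $\Phi$ and $\Psi$ be completely positive, and let $\Phi$ take values in the $d\times d$ matrices, $d\ge3$. Then
$$
\nu_q(\Phi\otimes\Psi)=\nu_q(\Phi)\,\nu_q(\Psi)
$$
in each of the following cases:

(i) $\Phi$ is entrywise positive and $q\ge\max(4,2d-4)$;

(ii) $\Phi(X)=\sum_sK_sXK_s^T$ with all $K_s\gee0$, and $q\ge2d-4$.
\end{theorem}
\textit{Proof.}
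Product inputs show that the left-hand side is at least the right-hand side. For the converse, let
$\rho=[\rho_{kl}]\ge0$ have trace 1, the blocks being indexed by the input space of $\Phi$.
Put $\nu=\nu_q(\Psi)$ and $y_k=(\trace\rho_{kk})^{1/2}$, so that $y$ is a unit vector.
The block matrix $[\Psi(\rho_{kl})]$ is positive semidefinite, so we can write $\Psi(\rho_{kl})=Y_kY_l^*$, with
$$
\|Y_k\|_{2q}^2=\|\Psi(\rho_{kk})\|_q\le\nu y_k^2.
$$
The output $H=(\Phi\otimes\Psi)(\rho)\ge0$ has the blocks $H_{ij}=\sum_{k,l}\Phi(e_ke_l^T)_{ij}\,Y_kY_l^*$.

In case (i), $H$ is thus $q$-dominated by the doubly non-negative matrix $A=\nu\,\Phi(yy^T)$, and
Theorem \ref{th:main}(ii) gives $\|H\|_q\le\|A\|_q\le\nu_q(\Phi)\nu_q(\Psi)$.

In case (ii), $H=TT^*$ with $T_{is}=\sum_k(K_s)_{ik}Y_k$. This block matrix is $2q$-dominated by the matrix $B$
with columns $\sqrt\nu\,K_sy$, and $BB^T=\nu\,\Phi(yy^T)$. The same conclusion follows from
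Theorem \ref{th:main}(i) with $p=2q$.
\qed

In particular, for maps with three-dimensional output and non-negative Kraus operators, multiplicativity holds for
every real $q\ge2$.

%------------------------------------------------------------- BIBLIOGRAPHY
\end{document}
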